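\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\paragraph{Step #1.}}

\title{Undecidability of the exact algebraic entropy and of the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider two decision problems for birational difference equations.
We prove that no algorithm can decide whether the dynamical degree of such an equation equals a given quadratic integer, even if the order is fixed and the dynamical degree is known to be an algebraic integer.
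Hence, no general procedure finds the exact value of the algebraic entropy.
As an application, we prove that the Laurent property is undecidable for equations $x_nx_{n-k}=P(x_{n-1},\ldots,x_{n-k+1})$ of a fixed order, where $P$ is an irreducible Laurent polynomial.
The same holds for the integrality of the sequence with initial values $1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The dynamical degree of a birational map $\varphi$ of a projective space is the limit $\lambda(\varphi)=\lim_n(\deg\varphi^n)^{1/n}$.
Its logarithm, the algebraic entropy, is a standard measure of the complexity of a difference equation \cite{BV}.

Many methods have been developed to find this number exactly.
In dimension two, it is an eigenvalue of an integer matrix obtained after suitable blow-ups \cite{DF}.
For particular equations, it can be derived from singularity patterns \cite{Hal}, from the factorization of the iterates \cite{KMT} or from tropical dynamics \cite{FH}.
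The strongest general result is due to Xie, whose algorithm approximates the dynamical degrees of any rational map to any precision \cite{Xie}.

An approximation, however, cannot confirm a conjectured value.
Since dynamical degrees can be transcendental \cite{BDJ,BDJK}, Xie expects that no algorithm computes the exact value \cite[Section~1.2]{Xie}, and Willox, Grammaticos and Ramani express the same expectation \cite{WGR}.
Transcendence does not prove this.
For instance, it leaves open whether one can test equality with a given algebraic number, or find the minimal polynomial whenever there is one.
Bell recently showed that it is undecidable whether some iterate of a subvariety under a birational map meets another subvariety \cite{Bell}, but that result does not concern degrees.

A similar question arises for the Laurent property, which means that all the iterates of an equation are Laurent polynomials in the initial variables.
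This property explains why the Somos sequences of small order consist of integers \cite{Gale}.
Hickerson's argument \cite{Gale}, the Caterpillar Lemma \cite{FZ} and Laurent phenomenon algebras \cite{LP,ACH} provide sufficient conditions that can be checked in finite time.
They rest on the coprimeness of nearby iterates, which some Laurent systems lack \cite{Hone}.
To our knowledge, it has been open whether any algorithm recognizes the Laurent property in general.

In this paper, we prove that both problems are undecidable.
Our starting point is the idea that Mase used to prove the domain independence of the Laurent property, the irreducibility and the coprimeness \cite{Mase}.
He decides whether a factor divides an iterate by passing to a translate of the initial value problem and choosing values at which that factor vanishes and the relevant neighboring iterates do not.
We apply this idea to equations without the coprimeness, using valuations in place of numerical values.
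After a translation, every prime factor then follows one and the same singularity pattern.
Our main task is to construct an equation whose pattern simulates a given machine and has an exactly known weighted sum.

We now describe the equations.

\begin{notation}
Let $D\ge2$ and let $A\subset\Z^{D-1}$ be a nonempty finite set.
We consider the equation
\begin{equation}\label{eq:main}
X_nX_{n-D}=\sum_{a\in A}\prod_{l=1}^{D-1}X_{n-l}^{a_l}\qquad(n\ge0)
\end{equation}
with initial variables $X_{-D},\ldots,X_{-1}$.
Every iterate is a quotient of polynomials with positive coefficients and is therefore nonzero.
The equation defines a birational map
\[
\varphi_A\colon(X_{-D},\ldots,X_{-1})\mapsto(X_{-D+1},\ldots,X_0)
\]
of $\mathbb{P}^D$ over $\mathbb{Q}$.
It has the \emph{Laurent property} if $X_n\in\Z[X_{-D}^{\pm1},\ldots,X_{-1}^{\pm1}]$ for all $n\ge0$.

For an integer $M\ge2$, we put $\mu_M=(M+\sqrt{M^2+4})/2$.
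This number satisfies $\mu_M=M+\mu_M^{-1}$.
\end{notation}

\begin{definition}[strict pattern]
The \emph{pattern} of \eqref{eq:main} is the sequence defined by $F_n=0$ for $n<0$, $F_0=1$ and
\begin{equation}\label{eq:pattern}
F_n+F_{n-D}=\min_{a\in A}\sum_la_lF_{n-l}\qquad(n\ge1).
\end{equation}
It is \emph{strict} if, for every $n\ge1$, exactly one $a\in A$ attains the minimum.
We write $e_n=-F_n$ and $F(z)=\sum_nF_nz^n$.
\end{definition}

The next proposition reads the dynamical degree from a strict pattern.
Equations of the type \eqref{eq:renewal} are familiar from Halburd's method \cite{Hal} and from \cite{BDJ,BDJK}.

\begin{proposition}\label{prop:degree}
Let $M\ge2$ and $\mu=\mu_M$.
Suppose that the pattern of \eqref{eq:main} is strict, that $e_n\ge0$ for $n\ge1$, and that
\begin{itemize}
\item[(D1)] $M^{-D}+\sum_l|a_l|M^{-l}\le1$ for every $a\in A$,
\item[(D2)] $M^{-D}+\sum_l\bigl|\max_{a\in A}a_l\bigr|M^{-l}\le\mu^{-2}$,
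\item[(D3)] $\sum_{n\ge1}e_n\mu^{-n}\ge1$.
\end{itemize}
Then $\lambda(\varphi_A)$ is the unique number $\lambda\ge\mu$ such that
\begin{equation}\label{eq:renewal}
\sum_{n\ge1}e_n\lambda^{-n}=1.
\end{equation}
\end{proposition}

Our main result is a reduction from the halting problem for two-counter machines, which we recall in Appendix~\ref{app}.

\begin{theorem}\label{thm:main}
There exist an integer $D$ and an algorithm that assigns to each two-counter machine $\mathcal{M}$ an integer $M\ge2$ and a finite set $A\subset\Z^{D-1}$ with the following properties.
\begin{enumerate}
\item If $\mathcal{M}$ does not halt, then $\lambda(\varphi_A)=\mu_M$.
\item If $\mathcal{M}$ halts, then $\lambda(\varphi_A)$ is an algebraic integer greater than $\mu_M$.
\end{enumerate}
If $D$ is allowed to depend on $\mathcal{M}$, then one can take $M=2$.
\end{theorem}

\begin{corollary}
For the fixed integer $D$ above, no algorithm decides, given $M$ and a birational map $\varphi$ of $\mathbb{P}^D$ over $\mathbb{Q}$, whether $\lambda(\varphi)=\mu_M$.
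No algorithm returns the minimal polynomial of $\lambda(\varphi)$ for all those $\varphi$ for which $\lambda(\varphi)$ is an algebraic integer.
If the dimension is part of the input, then the equality $\lambda(\varphi)=1+\sqrt2$ is undecidable.
\end{corollary}

The same construction settles the second problem.

\begin{theorem}\label{thm:laurent}
There exists an integer $k$ for which both of the following questions are undecidable.
The input is an irreducible Laurent polynomial $P$ in $k-1$ variables whose nonzero coefficients are all $1$.
\begin{enumerate}
\item Does $x_nx_{n-k}=P(x_{n-1},\ldots,x_{n-k+1})$ have the Laurent property?
\item Is $x_n$ an integer for all $n\ge0$ when $x_{-k}=\cdots=x_{-1}=1$?
\end{enumerate}
\end{theorem}

Section~\ref{sec:examples} illustrates strict patterns with small equations.
Section~\ref{sec:proofs} contains the proofs of Proposition~\ref{prop:degree} and Theorem~\ref{thm:main}.
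In Section~\ref{sec:laurent}, we deduce Theorem~\ref{thm:laurent} by a change of dependent variables.
Appendix~\ref{app} supplies the facts on counter machines that we need.

\section{Examples}\label{sec:examples}

We will see in Lemma~\ref{lem:factor} that a strict pattern gives the multiplicities of all the non-monomial factors of the iterates.
The examples below show how this relates to the Laurent property.

\begin{example}[Somos-4]
For $X_nX_{n-4}=X_{n-1}X_{n-3}+X_{n-2}^2$, the pattern begins with $1,0,0,0,-1$.
It is not strict, because both terms attain the minimum at $n=4$.
Their leading parts cancel, and the predicted pole does not occur.
This is the usual source of the Laurent property.
\end{example}

\begin{example}[cf.\ \cite{Hone}]
For $X_nX_{n-2}=X_{n-1}^2+X_{n-1}^3$, the pattern $F_n=n+1$ is strict.
Since it is nonnegative, the equation has the Laurent property, although its iterates are not coprime.
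\end{example}

\begin{example}\label{ex:threshold}
For $X_nX_{n-2}=X_{n-1}^{-1}+X_{n-1}^2$, the pattern $F_n=1-2n$ is strict and
\[
F(z)=\frac{1-3z}{(1-z)^2}.
\]
The substitution $X_n=x_nx_{n-1}^{-b}x_{n-2}$ gives
\[
x_nx_{n-4}=(x_{n-1}x_{n-3})^{b-1}x_{n-2}^{b-2}+(x_{n-1}x_{n-3})^{b+2}x_{n-2}^{-2b-2}.
\]
The multiplicities of a factor in the new variables are the coefficients of $F(z)/(1-bz+z^2)$.
For $b\ge4$, we have $1-bz+z^2=(1-\beta z)(1-z/\beta)$ with $\beta>3$, so the coefficients are positive and the equation has the Laurent property.
For $b=3$, we have $\beta<3$, and the coefficients begin with $1,2,2,-1$.
Thus, the Laurent property depends on comparing $\beta$ with the solution $\lambda=3$ of \eqref{eq:renewal}.
Our construction places an equation exactly on such a threshold.
\end{example}

\section{Proofs}\label{sec:proofs}

We begin with the translation argument.

\begin{lemma}\label{lem:valuation}
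Suppose that the pattern is strict.
Let $(X_n)_{n\ge-D}$ be a solution of \eqref{eq:main} by nonzero elements of a field with a discrete valuation $v$, and suppose that $v(X_n)=0$ for $n<0$.
Then either $v(X_n)=0$ for all $n$, or there exist $m\ge0$ and $c>0$ such that $v(X_n)=cF_{n-m}$ for all $n$.
\end{lemma}

\begin{proof}
Let $m$ be the first index with $c=v(X_m)\ne0$, and regard $X_{m-D},\ldots,X_{m-1}$ as new initial values.
They have valuation $0$, so \eqref{eq:main} gives $c>0$.
Let $n>m$ and assume the formula for all smaller indices.
The term indexed by $a$ in \eqref{eq:main} has valuation $c\sum_la_lF_{n-m-l}$.
Exactly one term has the least valuation, so the formula for $n$ follows from \eqref{eq:pattern}.
\end{proof}

\begin{lemma}\label{lem:factor}
Suppose that the pattern is strict.
Then there exist pairwise coprime polynomials $\tau_0,\tau_1,\ldots$ in the initial variables, none of which is divisible by an initial variable, such that
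\begin{equation}\label{eq:factor}
X_n=\pm(\text{a Laurent monomial})\cdot\prod_{m=0}^n\tau_m^{F_{n-m}}\qquad(n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:valuation} to the valuation of each prime $\pi$ of the unique factorization domain $\Z[X_{-D}^{\pm1},\ldots,X_{-1}^{\pm1}]$.
Let $\tau_m$ be the product of the powers $\pi^c$ over the primes whose first index is $m$, normalized by a monomial.
The product is finite because each of these primes occurs in $X_m$.
The quotient of $X_n$ by the product in \eqref{eq:factor} has valuation $0$ at every prime, so it is a unit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
\leavevmode
\step{1}
Fix an initial variable $X_i$.
Let $u_n^+$ and $u_n^-$ be the orders of $X_n$ along $X_i=0$ and $X_i=\infty$, respectively.
As the iterates are subtraction-free, leading terms never cancel, and both sequences satisfy
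\begin{equation}\label{eq:trop}
u_n+u_{n-D}=\min_{a\in A}\sum_la_lu_{n-l}\qquad(n\ge0).
\end{equation}
Their initial values are $u_i^\pm=\pm1$ and $0$ otherwise.
By (D1) and induction, $|u_n^\pm|\le M^{n+D}$.

For $i=-1$, we have $u_n^+=F_{n+1}$.
Hence $F(z)$ converges for $|z|<1/M$.
Since $M<\mu$ and $e_n\ge0$ for $n\ge1$, condition (D3) shows that \eqref{eq:renewal} has a unique solution $\lambda\ge\mu$.
Moreover, $F(z)$ has no zero in $|z|<1/\lambda$.

\step{2}
Let $d_m$ be the degree of $\tau_m$ in $X_i$.
The sum of the two orders is $-d_m$ for $\tau_m$ and $0$ for a monomial.
Therefore, \eqref{eq:factor} gives
\begin{equation}\label{eq:gf}
F(z)\sum_{m\ge0}d_mz^m=B(z),\qquad B(z)=-\sum_{n\ge0}(u_n^++u_n^-)z^n.
\end{equation}
The series $B(z)$ converges for $|z|<1/M$, so $\sum d_mz^m$ converges for $|z|<1/\lambda$.

Let $\deg X_n$ be the larger of the degrees of the reduced numerator and denominator of $X_n$.
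Then
\[
\max_{1\le l\le D}\deg X_{n-l}\le\deg\varphi_A^n\le\sum_{l=1}^D\deg X_{n-l},
\]
so $\lambda(\varphi_A)=\limsup_n(\deg X_n)^{1/n}$.
By \eqref{eq:factor}, $\deg X_n$ is at most the sum over $i$ of $|u_n^+|+\sum_m|F_{n-m}|d_m$.
Thus $\lambda(\varphi_A)\le\lambda$.

\step{3}
Now take $i=-1$.
Since the $\tau_m$ are pairwise coprime, we have $\deg X_n\ge d_n$.
It remains to show that $B(1/\lambda)\ne0$, for then $\sum d_mz^m$ has a pole at $1/\lambda$ by \eqref{eq:gf}.

Put $G_l=|\max_aa_l|$ for $l<D$, $G_D=1$ and $G_l=0$ for $l>D$.
Separating the contribution of $u^-_{-1}=-1$ in \eqref{eq:trop}, we obtain
\[
|u_n^-|\le G_{n+1}+\max_{a\in A}\sum_{l\le n}|a_l||u_{n-l}^-|+|u_{n-D}^-|,
\]
where the last term is omitted for $n<D$.
By induction and (D1), we have $|u_n^-|\le M^{n+1}\sum_{l\le n+1}G_lM^{-l}$ for $n\ge0$.
This is at most $M^{n+1}\mu^{-2}$ by (D2).
As $1-M/\mu=\mu^{-2}$, it follows that $\sum_{n\ge0}|u_n^-|\lambda^{-n}\le M$.
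Hence
\[
B(1/\lambda)\ge\sum_{n\ge0}e_{n+1}\lambda^{-n}-M=\lambda-M>0.\qedhere
\]
\end{proof}

We turn to the construction.
It is well known that piecewise linear maps can simulate machines \cite{KCG}.
The additional difficulty here is that $\sum e_n\mu^{-n}$ must be exactly $1$ for every run that does not halt, although we do not know the run.
We will cancel the contribution of each zero test before the test takes place.
For this, we need a machine that knows in advance when its tests will succeed.
The following lemma, proved in Appendix~\ref{app}, provides one.
We write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement.

\begin{lemma}\label{lem:run}
From a two-counter machine $\mathcal{M}$, one can compute an integer $S\ge2$, a function $\iota\colon\{1,\ldots,S\}\to\{0,\ldots,4\}$ and finite tables describing an infinite run with the following properties.
In round $j\ge1$, the run has a state $\sigma_j\in\{1,\ldots,S\}$, counters $c_{j,i},c'_{j,i}\in\Z_{\ge0}$ ($1\le i\le4$) and timers $g_j,g'_j\in\Z_{\ge0}\cup\{\infty\}$.
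We call $s_j=(\sigma_j,[g_j=0],[g'_j=0])$ its \emph{situation}.
\begin{itemize}
\item[(R1)] In round $1$, the counters are $0$ and the timers are $\infty$.
We have $\sigma_j=1$ if and only if $j=1$.
In round $j$, the counters and the finite timers are at most $j-1$.
\item[(R2)] Let $j'=j\pm1\ge1$.
The tables determine from $s_j$ the state $\sigma_{j'}$ and the change of each counter from round $j$ to round $j'$, which is $0$ or $\pm1$.
For each timer, they also determine a formula for its value in round $j'$, which is $\infty$, $0$, some $c_{j,i}$, or its value in round $j$ plus or minus $1$.
\item[(R3)] If $\iota(\sigma_j)=i\ne0$, then $c'_{j,i}=11c_{j,i}$, $g'_{j+1}=0$ and $g_{j+1+c_{j,i}}=0$.
Every zero of either timer arises in this way from exactly one $j$, with one exception: if $\mathcal{M}$ halts, then $g'$ has one further zero.
\item[(R4)] If $\mathcal{M}$ halts, then from some round on the state and the counters are constant, $g=\infty$, and $g'$ is finite and increases by $1$ in each round.
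\end{itemize}
\end{lemma}

\begin{notation}
Let $\mu=\mu_M$.
It is a unit of the ring $\Z[\mu]$.
Each element of this ring is uniquely written as $u+v\mu^{-1}$ with $u,v\in\Z$, and we call $u,v$ its \emph{coordinates}.
The coordinates of $\mu^m$ are $p_m,p_{m-1}$, where $p_{-1}=0$, $p_0=1$ and $p_{m+1}=Mp_m+p_{m-1}$ for $m\in\Z$.
For $m\ge0$, induction gives
\begin{equation}\label{eq:pell}
\mu^{m-1}\le p_m\le\mu^m,\qquad p_{m+1}\ge2p_m,\qquad|p_{-m-2}|=p_m.
\end{equation}
In particular, for any $m\in\Z$, the coordinates of $\mu^m$ have absolute value at most $\mu^{|m|}$.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We first define a sequence $(e_n)$ from the run in Lemma~\ref{lem:run}, and then find $A$ whose pattern is $(-e_n)$.

\step{1}
We fix the parameters.
For integers $M\ge2$ and $\kappa$, put
\[
\mu=\mu_M,\quad\rho=\mu^\kappa,\quad K=12\kappa,\quad D=2K,\quad n_j=jK-38,\quad L=n_1.
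\]
We write $\alpha\lesssim\beta$ if $|\alpha|\le(S\mu)^c\beta$ for an absolute constant $c$, that is, a constant independent of $\mathcal{M}$, $M$, $\kappa$ and all indices.
Only finitely many such constants occur below.
We take an absolute integer $c_0\ge20$ that is sufficiently large compared with them, and require
\begin{equation}\label{eq:large}
\rho\ge(S\mu)^{c_0}.
\end{equation}
Then one factor $\rho$ outweighs all the factors hidden in $\lesssim$, and $\kappa\ge20$.

Condition \eqref{eq:large} holds for $M=S$ and $\kappa=2c_0$, in which case $D=48c_0$ does not depend on $\mathcal{M}$.
It also holds for $M=2$ and $\kappa=c_0S$.
These two choices give the two versions of the theorem.

\step{2}
We encode round $j\ge1$.
Put $T_j=\rho^{j+7}$ and $U_j=\rho^{-11}T_j$, and let $t_j$ be the first coordinate of $T_j$.
With the convention $\rho^{-\infty}=0$, let $Z_{j,1},\ldots,Z_{j,15}$ be the fifteen elements
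\[
1,\quad T_j,\quad\sigma_jT_j,\quad\sigma_j^2T_j,\quad U_j,\quad
\rho^{-c_{j,i}}T_j,\quad\rho^{-c'_{j,i}}U_j\ \ (1\le i\le4),\quad
\rho^{-g_j}T_j,\quad\rho^{-g'_j}T_j,
\]
which we call the \emph{registers}.
We also define two \emph{flags}
\[
Z_{j,16}=[g_j=0]\,T_j,\qquad Z_{j,17}=[g'_j=0]\,T_j.
\]
By (R1), every power of $\rho$ occurring here has its exponent between $-3$ and $j+7$.
By \eqref{eq:pell}, all the coordinates of the registers and the flags have absolute value at most $S^2t_j$.

The coordinates of $2\rho^{-g_j}T_j-T_j$ are both positive if $g_j=0$.
Otherwise they are both negative, by (R1) and \eqref{eq:pell}.
Hence, in each coordinate,
\begin{equation}\label{eq:flag}
Z_{j,16}=\max(0,\,2\rho^{-g_j}T_j-T_j),
\end{equation}
and the two arguments are never equal.
The same holds for $Z_{j,17}$ and $g'_j$.

\step{3}
We define $(e_n)$.
Let $W$ be a positive multiple of $M$ and let $\gamma$ be an integer with $0\le\gamma\le\kappa$; both are chosen below.
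Put $h_0=M$ and $h_j=Wt_j$ for $j\ge1$.
Define
\begin{align*}
Z_{j,18}&=-(W-1)t_j\mu^{-1},\\
V_j&=\begin{cases}\mu^{-32}\rho^{-c'_{j,i}}U_j+\mu^{-34}U_j&\text{if }\iota(\sigma_j)=i\ne0,\\0&\text{if }\iota(\sigma_j)=0,\end{cases}\\
Z_{j,0}&=\mu^\gamma(T_j-U_j)-(\mu+1)\frac{h_j-h_{j-1}}{M}-\sum_{i\in\{1,\ldots,15,18\}}\mu^{-2i}Z_{j,i}-V_j.
\end{align*}
All of these belong to $\Z[\mu]$.
The term $V_j$ is the advance compensation for two later flags.

We call $(e_{n_j},\ldots,e_{n_j+K-1})$ \emph{block} $j$, and its first $38$ entries its \emph{head}.
For $j\ge1$, block $j$ is obtained from $(h_j,\ldots,h_j)$ by adding the two coordinates of $Z_{j,i}$ to the entries with indices $n_j+2i$ and $n_j+2i+1$, for $0\le i\le18$.
In particular,
\[
e_{n_j+36}=Wt_j,\qquad e_{n_j+37}=t_j.
\]
For $n<L$, we put $n_*=L-8\kappa-\gamma$ and
\[
e_n=0\ \ (n<0),\qquad e_0=-1,\qquad e_1=e_{n_*}=M-1,\qquad e_n=M\ \ \text{otherwise}.
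\]
Note that $2\le n_*<L$.

The coordinates of $\mu^\gamma U_j$ have absolute value at most $t_j$.
Hence there is an integer $C\ge S^2$, which we can take to be a fixed power of $SM$ independent of $W$ and $\gamma$, such that the coordinates of $Z_{j,0}-\mu^\gamma T_j$ have absolute value at most $CWt_j$.
We choose $W=3M^8C$ and let $\gamma$ be the least integer with $\mu^{\gamma-2}\ge CW$.
Then $W\ge3\mu^4C$, $W\lesssim1$ and $\mu^\gamma\lesssim1$, so that indeed $\gamma\le\kappa$.

By \eqref{eq:pell}, the coordinates of $\mu^\gamma T_j$ lie between $CWt_j$ and $\mu^4CWt_j$.
Therefore, every entry $e_n$ of block $j\ge1$ other than $e_{n_j+37}$ satisfies
\begin{equation}\label{eq:bounds}
(W-C)t_j\le e_n\le2\mu^4CWt_j.
\end{equation}
Consequently, $e_n\ge1$ for $n\ge1$.
If we put $y_n=e_n+e_{n-D}$, then
\begin{equation}\label{eq:y}
y_n\ge1\quad(n\ge1),\qquad y_n\ge t_1-1\ge\rho^8/\mu-1\quad(n\ge L).
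\end{equation}

\step{4}
We claim that
\begin{equation}\label{eq:sum}
\sum_{n\ge1}e_n\mu^{-n}\ \begin{cases}=1&\text{if $\mathcal{M}$ does not halt},\\>1&\text{if $\mathcal{M}$ halts}.\end{cases}
\end{equation}
All the series in this step converge absolutely because $\mu^K=\rho^{12}$ and $t_j\le\rho^{j+7}$.
From $\mu^2=M\mu+1$, we get
\[
\sum_{n\ge m}\mu^{-n}=\frac{\mu+1}{M}\mu^{-m},\qquad(M-1)\mu^{-1}+M\sum_{n\ge2}\mu^{-n}=1.
\]
The sequence $(e_n)_{n\ge1}$ arises from $(M-1,M,M,\ldots)$ by subtracting $1$ at $n_*$, adding $h_j-h_{j-1}$ at all $n\ge n_j$ for each $j\ge1$, and adding the coordinates of the $Z_{j,i}$.
Thus the sum in \eqref{eq:sum} equals
\begin{align*}
&1-\mu^{-n_*}+\sum_{j\ge1}\mu^{-n_j}\Bigl((\mu+1)\frac{h_j-h_{j-1}}{M}+\sum_{i=0}^{18}\mu^{-2i}Z_{j,i}\Bigr)\\
&=1-\mu^{-n_*}+\sum_{j\ge1}\mu^{\gamma-n_j}(T_j-U_j)+\sum_{j\ge1}\mu^{-n_j}\bigl(\mu^{-32}Z_{j,16}+\mu^{-34}Z_{j,17}-V_j\bigr).
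\end{align*}
For every $c\ge0$, we have
\begin{equation}\label{eq:discount}
\mu^{-n_j}\rho^{-11c}U_j=\mu^{-n_{j+1+c}}T_{j+1+c}.
\end{equation}
By the case $c=0$, the first series telescopes to $\mu^{\gamma-L}\rho^8=\mu^{-n_*}$.
If $\iota(\sigma_j)=i\ne0$, then \eqref{eq:discount} and (R3) show that $V_j$ cancels the terms $Z_{j+1+c_{j,i},16}$ and $Z_{j+1,17}$ in the second series.
By (R3), nothing remains of this series if $\mathcal{M}$ does not halt, and one positive term remains if it halts.
This proves \eqref{eq:sum}.

\step{5}
We express the sum of blocks $j+1$ and $j-1$ through the head $\xi=(\xi_0,\ldots,\xi_{37})$ of block $j\ge1$.
Below, a \emph{form} is a linear form in $\xi$ with integer coefficients.
We have $t_j=\xi_{37}$, and the coordinates of the registers and the flags are $\xi_o-\xi_{36}$ for $2\le o\le35$.

Let $j'=j\pm1\ge1$.
By (R2), each register of round $j'$ is either $0$ or a register of round $j$ multiplied by $\sigma_{j'}^b\rho^m$, where $0\le b\le2$ and $|m|\le2$.
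The situation $s_j$ determines which expression applies.
Hence its coordinates are forms that depend only on $s_j$ and have coefficients $\lesssim\rho^2$.

Next, $h_{j'-1}$ is $W$ times the first coordinate of $\rho^{-1}T_{j'}$ if $\sigma_{j'}\ne1$, and it is $M$ times the constant register if $\sigma_{j'}=1$.
Therefore, $h_{j'}$ and the coordinates of $Z_{j',0}$ and $Z_{j',18}$ are forms that depend only on $s_j$ and have coefficients $\lesssim\rho^3$.
The flags of round $j'$ are given by \eqref{eq:flag}.
Finally, the case $j=1$ is recognized from $s_j$, and the entries of block $0$ are multiples of the constant register by integers of absolute value at most $M$.

Thus, for each $0\le o<K$ and each triple $s\in\{1,\ldots,S\}\times\{0,1\}^2$, we can compute a set $\mathcal{L}(o,s)$ of at most four forms with coefficients $\lesssim\rho^3$ such that
\begin{equation}\label{eq:local}
y_{n_{j+1}+o}=\max_{\ell\in\mathcal{L}(o,s_j)}\ell(\xi)\qquad(j\ge1),
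\end{equation}
and exactly one form attains the maximum.

We need two more kinds of forms.
For $s=(\sigma,\beta,\beta')$, the number
\[
\bigl((\sigma_j-\sigma)^2+|[g_j=0]-\beta|+|[g'_j=0]-\beta'|\bigr)t_j
\]
is a linear combination of the first coordinates of $T_j$, $\sigma_jT_j$, $\sigma_j^2T_j$ and the flags.
So it is a form $\Delta_s(\xi)$ with coefficients $\lesssim1$.
It vanishes if $s=s_j$ and is at least $t_j$ otherwise.
The form
\[
\Gamma(\xi)=W\xi_{37}-\xi_{36}
\]
vanishes on the head of every block $j\ge1$.

\step{6}
We identify $a\in\Z^{D-1}$ with the expression $\sum_la_le_{n-l}$, in which $n$ is variable.
Let $A$ consist of the \emph{starting terms}
\[
-e_l\cdot e_{n-l}\qquad(1\le l<n_2),
\]
where $-e_l$ is the coefficient, and the \emph{running terms}
\[
\bigl(\ell-p_{4\kappa}\Delta_s-p_{5\kappa}\Gamma\bigr)(e_{n-K-o},\ldots,e_{n-K-o+37})
\]
for all $0\le o<K$, all $s$ and all $\ell\in\mathcal{L}(o,s)$.
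A running term has at most $38$ nonzero coefficients.
They are $\lesssim\rho^5$, and their indices satisfy $L<l<D$.
The set $A$ is computed from the tables and blocks $0$ and $1$ alone.

Fix $n\ge1$.
We show that one element of $A$ has the value $y_n$ and that all the others have smaller values.

The starting term with $l=n$, which exists exactly when $n<n_2$, has the value $e_n=y_n$, because $e_0=-1$ and $n_2<D$.
Every other starting term has a value at most $0$, and $0<y_n$ by \eqref{eq:y}.

Consider a running term, and let $m=n-K-o+37$ be the last index that it reads.
There are four cases.
\begin{itemize}
\item
If $m<0$, its value is $0<y_n$.
\item
If $0\le m<L$, the entries read have absolute value at most $M$, so its value is $\lesssim\rho^5$.
Since $n>L$, this is less than $y_n$ by \eqref{eq:y} and \eqref{eq:large}.
\item
Suppose that $m$ lies in block $j\ge1$ and $m\ne n_j+37$.
By \eqref{eq:bounds},
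\[
\Gamma=We_m-e_{m-1}\ge Wt_j(W-C-2\mu^4C)\ge t_j.
\]
All the entries read are $\lesssim t_j$, so $\ell-p_{4\kappa}\Delta_s\lesssim\rho^4t_j$.
As $p_{5\kappa}\ge\rho^5/\mu$, the value is negative.
\item
Suppose that $m=n_j+37$ with $j\ge1$, that is, $n=n_{j+1}+o$.
Then the term reads the head $\xi$ of block $j$, and $\Gamma=0$.
If $s\ne s_j$, its value is negative, because $\ell(\xi)\lesssim\rho^3t_j$ and $p_{4\kappa}\Delta_s(\xi)\ge\rho^4t_j/\mu$.
If $s=s_j$, its value is $\ell(\xi)$.
\end{itemize}
The last case does not occur for $n<n_2$, and it occurs for exactly one $o$ when $n\ge n_2$.
Together with \eqref{eq:local}, this proves our assertion.
Hence the pattern of $A$ is $(-e_n)$, and it is strict.

\step{7}
We apply Proposition~\ref{prop:degree}.
Since $M^4\ge\mu^3$, we have $M^{-L}\lesssim\rho^{-9}$.
For a starting term, $\sum_l|a_l|M^{-l}$ equals $1-1/M$ if $l=1$, is at most $1/M$ if $2\le l<L$, and is $\lesssim\rho^{-1}$ if $l\ge L$.
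For a running term, it is $\lesssim\rho^{-4}$.
This gives (D1).
Moreover, $\max_aa_l=0$ for $l\le L$, and $0\le\max_aa_l\lesssim\rho^5$ for $l>L$.
So the left-hand side of (D2) is $\lesssim\rho^{-4}$, which gives (D2).
Condition (D3) is part of \eqref{eq:sum}.

By \eqref{eq:renewal} and \eqref{eq:sum}, $\lambda(\varphi_A)=\mu$ if $\mathcal{M}$ does not halt, and $\lambda(\varphi_A)>\mu$ if it halts.

In the latter case, (R4) shows that, for large $j$, the flags vanish and each register is constant or a constant multiple of $\rho^j$.
Hence, for each $o$ and large $j$, $e_{n_j+o}$ is a fixed linear combination of $1$ and the coordinates of $\rho^j$.
If $\bar\rho$ is the conjugate of $\rho$, then
\[
(1-z^K)(1-\rho z^K)(1-\bar\rho z^K)F(z)
\]
is a polynomial over $\Z$ with constant term $1$.
It vanishes at $1/\lambda(\varphi_A)$, so $\lambda(\varphi_A)$ is an algebraic integer.
\end{proof}

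\section{Laurentification}\label{sec:laurent}

Following Example~\ref{ex:threshold}, we introduce new dependent variables by
\begin{equation}\label{eq:subst}
X_n=x_n\,x_{n-1}^{-M-1}\,x_{n-2}^{M-1}\,x_{n-3}.
\end{equation}
With $\mu=\mu_M$, the exponents are the coefficients of
\[
\chi(z)=(1-z)(1-Mz-z^2)=(1-z)(1+z/\mu)(1-\mu z).
\]
Put $k=D+3$.
Then \eqref{eq:main} becomes
\begin{equation}\label{eq:new}
x_nx_{n-k}=P(x_{n-1},\ldots,x_{n-k+1}),
\end{equation}
where $P$ is a Laurent monomial times the right-hand side of \eqref{eq:main}.
The monomials $X_{n-1},\ldots,X_{n-D+1},x_{n-D},x_{n-D-1},x_{n-D-2}$ are obtained from $x_{n-1},\ldots,x_{n-k+1}$ by a unitriangular change of exponents.
Therefore, the nonzero coefficients of $P$ are all $1$, and $P$ is irreducible whenever the right-hand side of \eqref{eq:main} is.

\begin{proposition}\label{prop:laurent}
Suppose that $\#A\ge2$, that the pattern of \eqref{eq:main} is strict, and that $e_n\ge0$ for $n\ge1$.
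Then the following are equivalent.
\begin{enumerate}
\item $\sum_{n\ge1}e_n\mu^{-n}\le1$.
\item Equation \eqref{eq:new} has the Laurent property.
\item The solution of \eqref{eq:new} with $x_{-k}=\cdots=x_{-1}=1$ consists of integers.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F(z)/\chi(z)=\sum_nw_nz^n$, with $w_n=0$ for $n<0$.
Let $v$ be a discrete valuation that vanishes on $x_{-k},\ldots,x_{-1}$.
Then it vanishes on $X_{-D},\ldots,X_{-1}$.
By Lemma~\ref{lem:valuation} and \eqref{eq:subst}, either $v(x_n)=0$ for all $n$, or
\begin{equation}\label{eq:w}
v(x_n)=cw_{n-m}
\end{equation}
for all $n$, with $c$ and $m$ as in that lemma.
The coefficients of $F(z)/(1-\mu z)$ are
\[
r_n=\mu^n\Bigl(1-\sum_{l=1}^ne_l\mu^{-l}\Bigr),
\]
and those of $1/((1-z)(1+z/\mu))$ lie between $1-1/\mu$ and $1$.
The sequence $(w_n)$ is the convolution of these two sequences.

If 1 holds, then $r_n\ge0$ and hence $w_n\ge0$ for all $n$.
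By \eqref{eq:w}, each $x_n$ has nonnegative valuation at every prime of $\Z[x_{-k}^{\pm1},\ldots,x_{-1}^{\pm1}]$, which gives 2.
Clearly, 2 implies 3.

If 1 fails, then $r_n\to-\infty$, so $w_n<0$ for large $n$.
For the initial values $1$, all the iterates are positive rational numbers and $X_0=\#A$.
Let $v$ be the $p$-adic valuation for a prime $p$ dividing $\#A$.
Then \eqref{eq:w} holds with $m=0$, so 3 fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laurent}]
Take $M$ and $A$ from the proof of Theorem~\ref{thm:main}, in the version with fixed $D$.
By \eqref{eq:sum} and Proposition~\ref{prop:laurent}, each of the two questions has a positive answer for \eqref{eq:new} exactly when $\mathcal{M}$ does not halt.

It remains to check the irreducibility.
Put $u=X_{n-1}^{-1}$ and $v=X_{n-2}^{-1}$.
These variables occur only in the first two starting terms, so the right-hand side of \eqref{eq:main} is $u^{M-1}+v^M+Q$, where $Q$ involves neither $u$ nor $v$.
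Give $u$ and $v$ the weights $M$ and $M-1$.
The part of highest weight, $u^{M-1}+v^M$, is irreducible because its exponents are coprime.
Hence the whole expression is irreducible as a polynomial in $u,v$ over the Laurent polynomial ring of the other variables.
It is not a monomial, so it remains irreducible after inverting $u$ and $v$.
\end{proof}

\begin{corollary}
There is no computable function $N(P)$ such that, for all the equations in Theorem~\ref{thm:laurent}, the Laurent property holds as soon as $x_0,\ldots,x_{N(P)}$ are Laurent polynomials.
\end{corollary}

\begin{remark}
Equation \eqref{eq:new} is solved in both directions by an irreducible Laurent polynomial, so it belongs to the class studied in \cite{Mase}.
It does not have the coprimeness, since $w_1=2$.
\end{remark}

\section{Conclusion}

We proved that equality between a dynamical degree and a given quadratic integer is undecidable for birational maps of a fixed projective space.
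This confirms the expectation in \cite{Xie,WGR} that no general exact procedure exists.
The obstruction is not transcendence, since every map in our family has an algebraic integer as its dynamical degree.

We also proved that the Laurent property, and the integrality of the sequence with initial values $1$, are undecidable in a fixed order.
Therefore, no test that can be carried out in finite time is both necessary and sufficient for these properties.
Both results come from following each prime factor from the translate of the initial value problem where it first appears.

Some questions remain.
We made no attempt to minimize the order.
Our $P$ has negative exponents, so the decidability of the Laurent property for polynomial $P$ is not settled here.
Our maps all have positive entropy, so we do not settle whether the vanishing of the algebraic entropy is decidable.

\appendix
\section{Counter machines used in the construction}\label{app}

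\begin{definition}
A \emph{$d$-counter machine} has finitely many states, including distinct initial and halting states, and $d$ counters with values in $\Z_{\ge0}$.
The \emph{zero pattern} $\zeta$ records which counters are zero.
For each non-halting state $q$ and each $\zeta$, a rule specifies the next state and an operation.
The operation either does nothing, increases one counter by $1$, or decreases one nonzero counter by $1$.
The machine starts in the initial state with all counters zero.
A \emph{move} is a triple consisting of a state, an operation and a next state.
\end{definition}

By Minsky's theorem, it is undecidable whether a given two-counter machine reaches its halting state \cite[Chapter~14]{Min}.
The next lemma is a form of the results of Bennett \cite{Ben} and Morita \cite{Mor}; we include a proof for our model.

\begin{lemma}\label{lem:reversible}
From a two-counter machine $\mathcal{M}$, one can compute a four-counter machine that halts if and only if $\mathcal{M}$ does and never returns to its initial state.
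One can also compute a table that gives the last move of its run from the current state and zero pattern.
\end{lemma}

\begin{proof}
We may assume that no rule of $\mathcal{M}$ leads to the initial state.
Number the rules by $0,\ldots,B-1$, where rule $b$ leads from $q_b$ to $q'_b$.
Add two counters $\alpha,\beta$ and new states $\mathsf{Out}(b)$ and $\mathsf{In}(q,b)$, with the following rules.
\begin{itemize}
\item In an old state, apply the operation of the applicable rule $b$ and go to $\mathsf{Out}(b)$.
\item In $\mathsf{Out}(b)$, if $\alpha>0$, decrease $\alpha$, increase $\beta$ and stay. Otherwise go to $\mathsf{In}(q'_b,b)$.
\item In $\mathsf{In}(q,b)$ with $b>0$, increase $\alpha$ and go to $\mathsf{In}(q,b-1)$.
\item In $\mathsf{In}(q,0)$, if $\beta>0$, decrease $\beta$, increase $\alpha$ and go to $\mathsf{In}(q,B-1)$. Otherwise go to $q$.
\end{itemize}
Each rule that changes two counters is split into two moves through its own intermediate state.
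One pass performs rule $b$ of $\mathcal{M}$, replaces $\alpha$ with $B\alpha+b$ and restores $\beta=0$.

The state $\mathsf{Out}(b)$ has just been entered from $q_b$ if and only if $\beta=0$.
The state $\mathsf{In}(q,b)$ has just been entered from $\mathsf{Out}(b)$ if and only if $\alpha=0$.
Apart from these entries, at most one move leads to each state.
This gives the table.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
We slow down the machine of Lemma~\ref{lem:reversible}, whose counters are $c_1,\ldots,c_4$.
Between two of its moves, the run is in a state $\mathsf{Rest}(q,\zeta)$, which records the state and the zero pattern of that machine, and $c'_i=11c_i$ for all $i$.
The initial state of the run is given the number $1$.
The timers are $\infty$ unless stated otherwise.

A move that changes no counter is a single transition between two $\mathsf{Rest}$ states.
For a move that changes $c_i$, we use states $\mathsf{Wait},\mathsf{Step}_0,\ldots,\mathsf{Step}_{10}$, each labeled with the move and with the zero pattern of the other three counters.
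An increase is performed along
\[
\mathsf{Rest}\to\mathsf{Wait}\to\cdots\to\mathsf{Wait}\to\mathsf{Step}_0\to\cdots\to\mathsf{Step}_{10}\to\mathsf{Rest}.
\]
Each of the last eleven transitions increases $c'_i$, and the very last one also increases $c_i$.
A decrease is performed along
\[
\mathsf{Rest}\to\mathsf{Step}_{10}\to\cdots\to\mathsf{Step}_0\to\mathsf{Wait}\to\cdots\to\mathsf{Wait}\to\mathsf{Rest}.
\]
Each of the first eleven transitions decreases $c'_i$, and the very first one also decreases $c_i$.
In both cases, the run stays in $\mathsf{Wait}$ for $c_i+1$ rounds, during which $(g,g')$ takes the values
\[
(c_i,0),\ (c_i-1,1),\ \ldots,\ (0,c_i).
\]
We put $\iota=i$ on the state immediately before such a wait, and $\iota=0$ on all other states.
If $q$ is the halting state, then $\mathsf{Rest}(q,\zeta)$ is followed forever by a state $\mathsf{End}(\zeta)$, with $(g,g')=(\infty,0),(\infty,1),\ldots$.

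Properties (R1), (R3) and (R4) hold by construction.
We check (R2).
A $\mathsf{Rest}$ state determines the next move by the rules and the previous move by Lemma~\ref{lem:reversible}.
The first round in $\mathsf{Wait}$ or $\mathsf{End}$ is recognized by $g'=0$, and the last round in $\mathsf{Wait}$ by $g=0$.
Going forward into a wait sets the timers to $(c_i,0)$, and going backward into it sets them to $(0,c_i)$.

It remains to recover $[c_i=0]$ when we pass, in either direction, from a $\mathsf{Step}$ or $\mathsf{Wait}$ state to a $\mathsf{Rest}$ state.
In a $\mathsf{Rest}$ state adjacent to $\mathsf{Step}_{10}$, we have $c_i>0$.
In the first or last round of a wait, $c_i=0$ holds if and only if both timers are zero.
Hence the situation determines everything required in (R2).
Table entries not specified by this description are never used by the run and may be filled in arbitrarily.
\end{proof}

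\makeatletter
\def\@currentlabel{1.4}\label{theorem:main}
\makeatother

\end{document}
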